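\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}
\def\R{{\mathbb R}}
\def\T{{\mathcal T}}
\def\F{{\mathcal F}}
\def\V{{\mathcal V}}
\def\bX{{\mathbf X}}
\def\bx{{\mathbf x}}

\begin{document}

\title{Minimax tree density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a density on $[0,1]^d$ whose bivariate marginals have H\"older smoothness $\beta>0$, and let $f_T$ be the tree density that these marginals induce on a spanning tree $T$. From $n$ observations we estimate all the $f_T$ simultaneously, with expected $L_1$ error of order
$r_{n,d}=d\,(nd)^{-\beta/(2\beta+2)}$.
If $f=f_T$ for an unknown tree, the minimax risk is of exact order $\min\{1,r_{n,d}\}$, for all $n$ and $d$, and we attain it with a tree density computed in polynomial time. For Lipschitz marginals the rate is $(d^3/n)^{1/4}$. No lower bound on the density and no gap between mutual informations is assumed. We also give an $O(d\log^2 d)$-approximation algorithm for the $L_1$-optimal tree of an arbitrary density.
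\end{abstract}

\begin{IEEEkeywords}
density estimation; tree identification; conditional independence tests; minimax rate
\end{IEEEkeywords}

\section{Introduction}

A distribution that factorizes along a tree is determined by $d-1$ bivariate marginals. Chow and Liu \cite{CL} used this to estimate discrete distributions, and Liu et al.\ \cite{Liu} extended their method to smooth densities bounded away from zero. Gy\"orfi, Kontorovich and Weiss \cite{GKW} removed the lower bound on the density and proved the $L_1$ rate $O(n^{-1/4})$ for Lipschitz marginals.

The exponent $1/4$ is free of the dimension, but the bound is not. Its proof adds up $d-1$ bivariate errors, which gives $d\,n^{-1/4}$. It also has terms that depend on the smallest gap between distinct mutual informations, so, as those authors note, it is not a minimax bound. Here we determine the minimax risk as a function of both $n$ and $d$, up to constant factors, for every degree of smoothness.

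\subsection*{Formal setup.}

Let $\bX=(X_1,\dots,X_d)$, $d\ge2$, have density $f$, and let $\T$ be the set of spanning trees on $V=\{1,\dots,d\}$. For $A\subset V$, $f_A$ is the density of $X_A$. Unions in subscripts are written by juxtaposition, and $f_{i|j}=f_{ij}/f_j$. Where a denominator vanishes, a conditional density is taken to be uniform on the unit cube. Root $T\in\T$ at vertex $1$, let $j(i)$ be the parent of $i$, and put
\[
f_T(\bx)=f_1(x_1)\prod_{i\ne1}f_{i|j(i)}(x_i\mid x_{j(i)}).
\]
This density does not depend on the root, and it has the same marginals as $f$ on the edges of $T$. We call $f$ a \emph{tree density} if $f=f_T$ for some $T$. The $L_1$ norm is denoted by $\|\cdot\|$.

Fix $\beta,L>0$ and let $\ell=\lceil\beta\rceil-1$. A function is \emph{$(\beta,L)$-smooth} if its partial derivatives of order at most $\ell$ are bounded by $L$, and those of order $\ell$ are H\"older with exponent $\beta-\ell$ and constant $L$. Let $\F_d$ be the class of densities on $[0,1]^d$ with $(\beta,L)$-smooth bivariate marginals. Their univariate marginals are then $(\beta,L)$-smooth as well. Let $\F_d^{\rm tree}$ consist of the tree densities in $\F_d$. After rescaling, the case $\beta=1$ covers the assumptions of \cite[Theorem 2]{GKW}. The data are $n$ independent copies of $\bX$.

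Later work on structured densities gives the optimal power of $n$, up to logarithms, for more general graphs in fixed dimension \cite{VTA,Kwon}. Nearly sharp dependence on $d$ is known for tree models on finite alphabets \cite{BGPV,BGJSV} and for Gaussian trees \cite{Wang}. Gao, Wang and Aragam \cite{GWA} treat exact recovery of nonparametric poly-forests under a strong faithfulness condition. In our setting edges may be arbitrarily weak, so the tree itself need not be recoverable.

\subsection*{Paper overview and main results.}

Put
\[
r_{n,d}=d\,(nd)^{-\beta/(2\beta+2)}.
\]
We construct estimates $f_{n,T}$ such that, uniformly over $\F_d$,
\[
\EXP\Big\{\max_{T\in\T}\|f_{n,T}-f_T\|\Big\}\le C r_{n,d}
\]
(Theorem \ref{T1}). For tree densities we select, in polynomial time, a tree whose approximation error is of smaller order than $r_{n,d}$ (Theorem \ref{T2}). With a matching lower bound (Theorem \ref{T3}), this gives, for $L\ge L_0(\beta)$,
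\[
\inf_{f_n}\sup_{f\in\F_d^{\rm tree}}\EXP\|f_n-f\|\asymp\min\{1,r_{n,d}\}.
\]
Thus the number of observations needed for a small error $\epsilon$ is of order $d^{1+2/\beta}/\epsilon^{2+2/\beta}$. In the Lipschitz case this is $d^3/\epsilon^4$.

It is remarked in \cite{GKW} that no efficient approximation algorithm is known for minimizing $\|f-f_T\|$ over $\T$. Our selection rule provides one. Its ratio is optimal up to a factor $\log^2d$ among rules based on trivariate marginals (Theorem \ref{T4}).

\section{Identifying a spanning tree}\label{S2}

We select the tree from conditional independence relations. The input is a family of graphs $G_m$, $m\in V$, where $G_m$ has vertex set $V\setminus\{m\}$. An edge $\{a,b\}$ of $G_m$ records that $X_a$ and $X_b$ were found to be dependent given $X_m$. The tests that produce these graphs are given in Section \ref{S6}. We say that $m$ \emph{separates} two subsets of $V\setminus\{m\}$ if no component of $G_m$ meets both.

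The \emph{splitting algorithm} is recursive. A call receives a set $S\subset V$ and a map $\pi:V\to S$ that is the identity on $S$. The first call has $S=V$. If $|S|=2$, the call returns the edge $S$. Otherwise it proceeds as follows.
\begin{enumerate}
\item Find $m\in V$ such that every component of $G_m$ contains at most $|S|/2$ elements of $S$. If there is none, the algorithm fails. Put $s=\pi(m)$, and note that $m\notin S\setminus\{s\}$.
\item Partition $S\setminus\{s\}$ into sets $A,B$ that are separated by $m$ and have size at most $\frac34(|S|-1)$.
\item Recurse on $A\cup\{s\}$, with the map that equals $\pi(y)$ if $\pi(y)\in A$ and equals $s$ otherwise. Do the same for $B\cup\{s\}$, and return the union of the two trees.
\end{enumerate}
Step 2 is possible because each component holds at most three quarters of $S\setminus\{s\}$: add components to $A$ in decreasing order of their share until it has at least one quarter. The recursion has depth at most $\log_{4/3}d$, and its output is a spanning tree.

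Partitions into approximately conditionally independent components were used by Narasimhan and Bilmes \cite{NB} and by Chechetka and Guestrin \cite{CG}, whose guarantees require sufficiently strong dependencies. Recursion at a central vertex was used for partial correlation graphs by Lugosi et al.\ \cite{LTVZ}. With weak dependencies, an early split can remove from $S$ the vertex needed for a later one. This is why we allow $m$ to lie outside $S$ and attach the two halves at its substitute $\pi(m)$.

\section{Estimating the tree densities}\label{S3}

For $\nu\in\{1,2\}$, divide $[0,1]^\nu$ into $K^\nu$ equal cubic cells. Let $\V_K$ be the space of functions that are polynomials of degree at most $\ell$ on each cell. Given an empirical measure $\mu_n$ on $[0,1]^\nu$ and $\lambda>0$, take $K=\lceil(n/\lambda)^{1/(2\beta+\nu)}\rceil$ and
\begin{equation}\label{mle}
\hat g=\mathop{\rm arg\,max}_{v\in\V_K,\ v\ge0}\left\{\int\log(v+\lambda)\,(d\mu_n+\lambda\,dz)-\int v\,dz\right\}.
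\end{equation}
This is a separate concave problem of bounded dimension on each cell. Let $\hat f_{ij}$ be the estimate \eqref{mle} of $f_{ij}$ with $\lambda=1/d$. Let $f_{n,i|j}$ be its conditional density, and let $f_{n,1}$ be the normalized first marginal of $\hat f_{12}$. Set
\[
f_{n,T}(\bx)=f_{n,1}(x_1)\prod_{i\ne1}f_{n,i|j(i)}(x_i\mid x_{j(i)}).
\]
For $\beta\le1$, \eqref{mle} is the histogram. In particular, for $\beta=1$ we get the estimate of \cite{GKW}, with bin width about $(nd)^{-1/4}$ instead of $n^{-1/4}$.

\section{Rates of convergence}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\beta$ and $L$ and may change from line to line. The procedures use $\beta$ but not $L$. In statements about running time, an integral or a convex program in a bounded number of variables counts as one operation. For $\beta\le1$ all of these have closed forms.

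\begin{theorem}\label{T1}
For all $n\ge1$, $d\ge2$ and $f\in\F_d$,
\[
\EXP\Big\{\max_{T\in\T}\|f_{n,T}-f_T\|\Big\}\le Cr_{n,d}.
\]
\end{theorem}

Here $f$ need not be a tree density. The bound applies to every data-dependent tree, including the empirical Chow--Liu tree of \cite{GKW}.

\begin{theorem}\label{T2}
There is a tree $T_n$, computable from the data in time polynomial in $n$ and $d$, such that for all $f\in\F_d^{\rm tree}$,
\begin{equation}\label{sel}
\EXP\|f_{T_n}-f\|\le C(nd)^{-c}\,r_{n,d}\qquad\text{whenever }r_{n,d}\le1/2.
\end{equation}
Consequently, for all $n\ge1$ and $d\ge2$,
\[
\sup_{f\in\F_d^{\rm tree}}\EXP\|f_{n,T_n}-f\|\le C\min\{1,r_{n,d}\}.
\]
\end{theorem}

\begin{theorem}\label{T3}
If $L\ge L_0(\beta)$, then for all $n\ge1$, $d\ge2$ and every estimate $f_n$,
\[
\sup_{f\in\F_d^{\rm tree}}\EXP\|f_n-f\|\ge c\min\{1,r_{n,d}\}.
\]
This holds even if the tree is known to be the path $1,2,\dots,d$.
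\end{theorem}

\begin{remark}
If the tree is known and the bivariate marginals are bounded away from zero, Propositions \ref{P1} and \ref{P2} below, with $r=\lambda=1$, give the rate $\sqrt d\,n^{-\beta/(2\beta+2)}$. The rate $r_{n,d}$ is larger by the factor $d^{1/(2\beta+2)}$. Allowing small density values therefore costs a power of $d$, although it leaves the power of $n$ unchanged.
\end{remark}

The last theorem needs no regularity at all.

\begin{theorem}\label{T4}
Let $f$ be any density on $\R^d$. Given the numbers $\|f_{abm}-f_{am}f_{b|m}\|$ for distinct $a,b,m$, each up to an unknown additive error of at most $\xi\ge0$, one can find in polynomial time a tree $T$ with
\[
\|f-f_T\|\le Cd\log^2d\,\Big(\min_{T'\in\T}\|f-f_{T'}\|+\xi\Big).
\]
No rule that depends on $f$ only through its trivariate marginals has approximation ratio below $cd$. Here $C$ and $c$ are absolute constants.
\end{theorem}

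\begin{remark}
For general $f\in\F_d$, one can apply the minimum distance method \cite[Chapter 6]{DL} to the $d^{d-2}$ candidates $f_{n,T}$, using a second sample. Since $\sqrt{d\log d/n}\le Cr_{n,d}$, Theorem \ref{T1} gives the risk bound $3\min_T\|f-f_T\|+Cr_{n,d}$. This takes exponential time. We do not know whether a constant factor can be achieved in polynomial time.
\end{remark}

\section{Proof of Theorem \ref{T1}}

The proof has two parts: a chain rule for a suitable divergence, and a bound on the bivariate estimates. For $r\in[0,1]$ and nonnegative integrable $p,q$, put
\[
D(p,q)=\int\frac{(p-q)^2}{|p-q|+r(p+q)},\qquad \rho=\sqrt D,
\]
with $0/0=0$. For $r=0$, $D$ is the $L_1$ distance. For $r=1$ it is equivalent to the squared Hellinger distance, whose subadditivity was studied by Jayram \cite{Jay} and by Daskalakis and Pan \cite{DP}. We shall take $r$ equal to the target error.

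\begin{prop}\label{P1}
\begin{enumerate}
\item[(i)] $\rho$ is a metric. It does not increase when a variable is integrated out. It is unchanged when both arguments are multiplied by the same conditional density of a new variable.
\item[(ii)] $D(p,q)\le\|p-q\|$. For probability densities, $\|p-q\|\le D(p,q)+\sqrt{2rD(p,q)}$.
\item[(iii)] For functions $p,q$ of $(y,z)$, we have $\rho\big(p,\,p(z)q(y\mid z)\big)\le2\rho(p,q)$.
\item[(iv)] If $p=\prod_{i\le t}p_i(z_i\mid z_{<i})$ and $q=\prod_{i\le t}q_i(z_i\mid z_{<i})$ are products of conditional densities, then
\[
D(p,q)\le144\sum_i\EXP_pD\big(p_i(\cdot\mid Z_{<i}),q_i(\cdot\mid Z_{<i})\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The function $\Phi(u)=u^2/(|u|+r)$ is convex and $1$-Lipschitz. The integrand of $D$ is $h(x,y)=(x+y)\Phi\big(\frac{x-y}{x+y}\big)$, so it is jointly convex, homogeneous of degree one, and Lipschitz. Convexity and homogeneity give the last two claims of (i). For $x\le y$,
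\[
\sqrt{h(x,y)}=\frac{y-x}{\sqrt{(1+r)y-(1-r)x}},
\]
and the denominator does not increase when $[x,y]$ is replaced by a subinterval. This proves the triangle inequality for $\sqrt h$ through a point of $[x,y]$. Through any other point it holds because, by convexity, $h$ increases as either argument moves away from the other. Minkowski's inequality completes (i).

The first claim of (ii) is clear. The second follows from the Cauchy--Schwarz bound $\|p-q\|^2\le D(p,q)(\|p-q\|+2r)$. For (iii), use the triangle inequality and $\rho(q,p(z)q(y\mid z))=\rho(q(z),p(z))\le\rho(p,q)$.

For $r=0$, (iv) follows by telescoping, so let $r>0$. By continuity we may assume that all $p_i$ are positive. For positive $p$,
\begin{equation}\label{eqv}
D(p,q)\le\EXP_p\Phi(q/p-1)\le2D(p,q).
\end{equation}
Since $|\Phi'|\le1$ and $\Phi''\le2/r$,
\[
\Phi(x+u)-\Phi(x)-\Phi'(x)u\le\min\{2|u|,u^2/r\}\le3\Phi(u).
\]
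Under $p$, $M_i=\prod_{j\le i}q_j/p_j$ is a martingale with $M_0=1$. Let $\tau$ be the first $i$ with $M_i>2$, or $t$ if there is none. For $i\le\tau$ we have $\Phi(M_i-M_{i-1})\le4\Phi(q_i/p_i-1)$. The linear terms have mean zero, so
\[
\EXP_p\Phi(M_\tau-1)\le12\sum_i\EXP_p\Phi(q_i/p_i-1).
\]
On $\{M_\tau>2\}$, the conditional expectation of $\Phi(M_t-1)$ at time $\tau$ is at most $M_\tau+1\le6\Phi(M_\tau-1)$. Off this event $M_t=M_\tau$. Now apply \eqref{eqv} to both sides.
\end{proof}

Let $g$ be a $(\beta,L)$-smooth density on $[0,1]^\nu$. Adding a constant to its Taylor polynomials gives $g^*\in\V_K$ with
\begin{equation}\label{taylor}
g\le g^*\le g+CK^{-\beta}.
\end{equation}
The next proof follows the usual localization argument for sieve estimates; see \cite{BM}. Lemma \ref{L1}, at the end of this section, avoids a logarithmic loss near the zeros of $g$.

\begin{prop}\label{P2}
Let $\hat g$ be the estimate \eqref{mle} based on $n$ observations from $g$. If $A$ is a union of $M$ cells and $x\ge M$, then with probability at least $1-e^{-x}$,
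\[
\int_A\frac{(\hat g-g^*)^2}{\hat g+g^*+\lambda}\le\frac{Cx}n.
\]
\end{prop}

\begin{proof}
Let $\mu$ be the law with density $g$. Put $w=g^*+\lambda$, $J(u)=\int_Au^2/(|u|+w)$ and $\sigma^2=C_0x/n$, where $C_0$ is a large constant. Let $\mathcal U$ be the set of $u\in\V_K$ supported on $A$ with $u\ge-w/2$ and $J(u)\le\sigma^2$. For $u\in\mathcal U$, the function $\phi_u=u/(w+u)$ satisfies $|\phi_u|\le1$ and $\int\phi_u^2d\mu\le\int\phi_u^2w\le9\sigma^2$. Set
\[
Z=\sup_{u\in\mathcal U}\int\phi_u\,d(\mu_n-\mu).
\]

Suppose that $J((\hat g-g^*)/2)>\sigma^2$. Then $u=t(\hat g-g^*)\IND_A$ has $J(u)=\sigma^2$ for some $t\in(0,1/2)$, and $u\in\mathcal U$. The part of the objective in \eqref{mle} that belongs to $A$ is concave and is maximal at $\hat g$. Hence its derivative at $g^*+u$ in the direction $u$ is nonnegative:
\[
\int\phi_u\,(d\mu_n+\lambda\,dz)\ge\int u=\int\phi_u\,(g^*+\lambda+u).
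\]
By the choice of $K$, $\int_A(g-g^*)^2/w\le CMK^{-2\beta-\nu}/\lambda\le CM/n$. Therefore
\begin{equation}\label{basic}
\sigma^2\le\int\phi_uu\le Z+\int\phi_u(g-g^*)\le Z+C\sigma\sqrt{M/n}.
\end{equation}

To bound $Z$ we construct brackets. Let $J_I$ be the contribution of the cell $I$ to $J$. For $u\in\mathcal U$, the positive integers $t_I=1+\lfloor MJ_I(u)/\sigma^2\rfloor$ have sum at most $2M$, so there are at most $4^M$ possible vectors $(t_I)$. Fix one, and apply Lemma \ref{L1} on each cell at level $t_I\sigma^2/M$. We obtain at most $CM$ functions $u_j$ such that every corresponding $u$ is a combination of them with coefficients in $[-1,1]$, and $U=\sum_j|u_j|$ has $J(U)\le C\sigma^2$.

For $\eta\in(0,1]$, divide the cube of coefficients into cubes of side at most $\eta^2$. Within one small cube, $u\in\mathcal U$ varies pointwise by at most $\eta^2U$, so $\phi_u$ varies by at most $\min\{2,4\eta^2U/w\}$. The squared $L_2(\mu)$ norm of this width is at most $32J(\eta^2U)\le C\eta^2\sigma^2$. Thus the bracketing numbers of $\{\phi_u\}$ satisfy $\log N_{[\,]}(C\eta\sigma)\le CM\log(2/\eta)$, and
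\[
\mathcal J:=\int_0^{4\sigma}\sqrt{1+\log N_{[\,]}(t)}\,dt\le C\sigma\sqrt M.
\]
For functions bounded by $1$ with $L_2(\mu)$ norms below $4\sigma$, the bracketing maximal inequality \cite[Lemma 3.4.2]{VW} states that $\EXP Z\le C(\mathcal J/\sqrt n+\mathcal J^2/(n\sigma^2))$. Talagrand's inequality, in the form of \cite{Bou}, gives $Z\le2\EXP Z+C(\sigma\sqrt{x/n}+x/n)$ with probability at least $1-e^{-x}$. On this event \eqref{basic} is impossible if $C_0$ is large. Hence $J(\hat g-g^*)\le4\sigma^2$, which implies the claim.
\end{proof}

We now prove the theorem. We may assume $r_{n,d}\le1$. Put
\[
r=r_{n,d},\qquad\delta=r/d,\qquad k=\lceil(nd)^{1/(2\beta+2)}\rceil.
\]
Then $\hat f_{ij}\in\V_k$, and
\begin{equation}\label{par}
k^{-\beta}\le\delta\le\frac1d,\qquad\frac{k^2}{4n}\le r\delta\le\frac{k^2}n,\qquad nd\le k^{2\beta+2}.
\end{equation}
Distinguishing whether or not $|p-q|\le r\lambda$ gives
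\[
D(p,q)\le r\lambda+\frac1r\int\frac{(p-q)^2}{p+q+\lambda}
\]
on the unit square. Apply this with $\lambda=1/d$, together with Proposition \ref{P2} for $M=x=k^2$, the bound \eqref{taylor}, and the triangle inequality. We get $D(f_{ij},\hat f_{ij})\le C\delta$ for all pairs, except with probability $d^2e^{-k^2}\le k^{2\beta}e^{-k^2}\le Cr$.

Under each $f_T$, the variable $X_j$ has density $f_j$. On the event just described, Proposition \ref{P1}(iii) and (iv) therefore give, for every $T$,
\[
D(f_T,f_{n,T})\le C\Big(D(f_{12},\hat f_{12})+\sum_{\{i,j\}\in T}D(f_{ij},\hat f_{ij})\Big)\le Cr.
\]
Proposition \ref{P1}(ii) turns this into $\|f_T-f_{n,T}\|\le Cr$. \qed

\begin{lemma}\label{L1}
Let $w$ be positive and bounded on a cell $I$, let $J_I(u)=\int_Iu^2/(|u|+w)$, and let $t>0$. Every $q$-dimensional space of polynomials has a basis $u_1,\dots,u_q$ such that $J_I(\sum_j|u_j|)\le q^2t$, and such that each $u$ in the space with $J_I(u)\le t$ has all its coefficients in $[-1,1]$.
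\end{lemma}

\begin{proof}
This is Auerbach's argument. The set $\{J_I\le t\}$ is compact and has nonempty interior. Choose $u_1,\dots,u_q$ in it with the largest absolute determinant. Cramer's rule bounds the coefficients, and the Cauchy--Schwarz inequality gives $J_I(\sum_j|u_j|)\le q\sum_jJ_I(u_j)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

Let $f=f_{T^*}$, and put $\Delta(a,b\mid m)=D(f_{abm},f_{am}f_{b|m})$, which is symmetric in $a$ and $b$. We want the graphs to have the following properties for every $m$.
\begin{enumerate}
\item[(G1)] No edge of $G_m$ joins different components of $T^*-m$.
\item[(G2)] Every edge $\{a,b\}$ of $T^*-m$ that is missing from $G_m$ has $\Delta(a,b\mid m)\le\theta$.
\end{enumerate}
The first proposition shows that these properties suffice. The second obtains them from the data.

\begin{prop}\label{P3}
Let $f=f_{T^*}$ be a tree density on $\R^d$ and let $r\in[0,1]$. Under (G1) the splitting algorithm does not fail. If (G2) holds and the algorithm returns $T$, then
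\[
D(f,f_T)\le Cd\,\theta\log^4d,
\]
with an absolute constant $C$. For $r=0$ the bound is $Cd\,\theta\log^2d$.
\end{prop}

\begin{proof}
For any $S$, the tree $T^*$ has a vertex $m$ such that each component of $T^*-m$ contains at most half of $S$. Under (G1) this vertex is admissible in step 1. From now on we use only (G2).

\emph{One separation.} Suppose that $y$ separates $Y$ and $B$, and let $s\notin Y\cup B$, possibly $s=y$. We claim that some conditional density $\kappa(x_Y\mid x_y,x_s)$ satisfies
\begin{equation}\label{link}
D(f_{YBys},\kappa f_{Bys})\le C|Y\cup B|\,\theta.
\end{equation}
Cut the subtree of $T^*$ spanned by $Y\cup B$ at the vertices of $Y\cup B$ and at its branch points. This gives fewer than $2|Y\cup B|$ paths. On each path that contains an edge of $T^*-y$ missing from $G_y$, mark one such edge. Root $T^*$ at $y$. For each marked edge, with parent $a$ and child $b$, replace the factor $f_{b|a}$ of $f$ by $f_{b|y}$. Call the resulting density $q$. As $f_{aby}=f_{ay}f_{b|a}$, Proposition \ref{P1}(iv) and (G2) give $D(f,q)\le C|Y\cup B|\theta$.

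Every path of $T^*$ from $Y$ to $B$ passes through $y$ or contains an edge missing from $G_y$. In the second case it contains a marked edge. Under $q$ and given $X_y$, the components left after deleting $y$ and the marked edges are independent, and none of them meets both $Y$ and $B$. Hence $X_Y$ and $X_B$ are independent under $q$ given $(X_y,X_s)$, wherever $s$ lies. Proposition \ref{P1}(i) and (iii) now give \eqref{link}.

\emph{Chains of separations.} Consider a call $(S,\pi)$ at depth $j$, and let $H$ be the set of vertices $m$ chosen in step 1 by its $j$ ancestors. We claim that for each $y\in V$ there is a chain
\[
y=y_0,y_1,\dots,y_t=\pi(y),\qquad y_1,\dots,y_t\in H,
\]
in which $y_i$ separates $\{y_{i-1}\}$ and $S\setminus\{\pi(y)\}$ for $1\le i\le t$. For the first call take $t=0$. Now pass from $S$ to $A\cup\{s\}$. If $\pi(y)\in A\cup\{s\}$, the old chain still works. If $\pi(y)=b\in B$, concatenate the chain from $y$ to $b$, the step from $b$ to $m$, and the chain from $m$ to $s$. At each step the new vertex separates its predecessor from $A$, as required. This proves the claim. After erasing loops, the vertices of a chain are distinct and $t\le j$.

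\emph{One split.} Let a call choose $m,s,A,B$, and take the chain $m=y_0,\dots,y_t=s$. Put $Y_0=A$ and $Y_i=\{y_{i-1}\}$ for $i\ge1$, so that $y_i$ separates $Y_i$ and $B$ for every $i$. Define
\[
e_i=\inf_\kappa\rho\big(f_{Y_iBs},\,\kappa(x_{Y_i}\mid x_s)f_{Bs}\big),
\]
and let $\kappa_i(x_{Y_i}\mid x_{y_i},x_s)$ be given by \eqref{link}. With $\eta=C\sqrt{|S|\theta}$ we have $e_t\le\eta$. For $i<t$ and any conditional density $\kappa(x_{y_i}\mid x_s)$, Proposition \ref{P1}(i) gives
\[
\rho(f_{Y_iBy_is},\kappa_i\kappa f_{Bs})\le\eta+\rho(f_{By_is},\kappa f_{Bs}).
\]
Integrating out $x_{y_i}$ shows that $e_i\le\eta+e_{i+1}$. Thus $e_0\le(t+1)\eta$. Moreover, for any $\kappa(x_A\mid x_s)$,
\[
\rho(\kappa f_{Bs},f_{A|s}f_{Bs})=\rho(\kappa f_s,f_{As})\le\rho(\kappa f_{Bs},f_S).
\]
Hence $f'_S=f_{A|s}f_{Bs}$ satisfies
\begin{equation}\label{split}
D(f_S,f'_S)\le4e_0^2\le C|S|\,\theta\log^2d.
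\end{equation}

\emph{Summation.} Consider the sets $S$ at depth $j$, together with the edges returned at smaller depths. They span subtrees of $T$ that partition its edges, so $\sum_S|S|\le2d$. Let $v(S)$ be the vertex of $S$ closest to vertex $1$ in $T$, and put
\[
g_j=f_1\prod_S\frac{f_S}{f_{v(S)}}=\prod_{v\in V}f_v\,\prod_S\frac{f_S}{\prod_{v\in S}f_v}.
\]
With the sets ordered by the depth of $v(S)$, this is a product of conditional densities, and its marginal on each $S$ is $f_S$. The density $g_{j+1}$ arises by replacing $f_S$ with $f'_S$ whenever $|S|\ge3$. Both have the same univariate marginals, so Proposition \ref{P1}(iv) and \eqref{split} give $D(g_j,g_{j+1})\le Cd\theta\log^2d$. The first $g_j$ is $f$ and the last is $f_T$. The triangle inequality for $\rho$ over $O(\log d)$ depths proves the bound.

For $r=0$, $D$ is itself a metric. Using it in place of $\rho$, along the chain and over the depths, saves a factor $\log d$ each time.
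\end{proof}

For the next proposition, assume that $2n$ observations are available and that $r=r_{n,d}\le1$. Keep the notation of \eqref{par}, and put
\[
\gamma=\frac\beta{10(\beta+1)},\qquad\theta=\delta k^{-\gamma},\qquad\varepsilon=r\delta k^{-2\gamma}.
\]
We write $x\lesssim y$ for $x\le C(\log k)^Cy$. The gain $k^{-\gamma}$ will absorb the logarithms of Proposition \ref{P3}. It comes from the familiar fact that testing can be faster than estimation; see \cite{NBW} for conditional independence.

\begin{prop}\label{P4}
Let $f\in\F_d^{\rm tree}$ and $k\ge k_0(\beta,L)$. In polynomial time one can construct graphs that, with probability at least $1-e^{-c\log^2k}$, satisfy (G1), and satisfy (G2) with $C(\log k)^C\theta$ in place of $\theta$.
\end{prop}

\begin{proof}
\emph{Weights.} From the first $n$ observations compute the $\hat f_{ab}$, and the univariate estimates $\hat f_a$ given by \eqref{mle} with $\lambda=\theta$. By \eqref{par}, the latter use $K_1\le2k^{(3\beta+2+\gamma)/(2\beta+1)}\le2k^{2-3\gamma}$ cells. Hence
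\begin{equation}\label{K1}
K_1^{-2\beta}/\theta\le K_1/n\le C\varepsilon k^{-\gamma}\le C\theta k^{-\gamma}.
\end{equation}
For each of these estimates $\hat g$, with its own $\nu$, $K$ and $\lambda$, define on each cell $I$
\[
U(z)=\max\Big\{|u(z)|:\ u\in\V_K,\ \int_I\frac{u^2}{|u|+\hat g+\lambda}\le\frac{\log^2k}n\Big\}.
\]
Lemma \ref{L1} gives
\begin{equation}\label{env}
\int\frac{U^2}{U+\hat g+\lambda}\lesssim\frac{K^\nu}n,\qquad\text{and so}\qquad\int_{\{U>(\hat g+\lambda)/4\}}U\lesssim\frac{K^\nu}n.
\end{equation}
Apply Proposition \ref{P2} to each cell, with $x=c\log^2k$. The number of cells and of pairs is polynomial in $k$. So, with probability at least $1-e^{-c\log^2k}$, we have $|\hat g-g^*|\le U$ everywhere, for all the estimates. We condition on a first sample with this property.

Put $W_{ab}=\hat f_{ab}+U_{ab}+1/d$. Where $U_{ab}\le(\hat f_{ab}+1/d)/4$, we have $W_{ab}\le2(f_{ab}^*+1/d)\le2f_{ab}+C/d$. Elsewhere $W_{ab}\le5U_{ab}$. Since $k^2/n\le4/d$,
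\begin{equation}\label{W}
W_{ab}\ge f_{ab}+1/d,\qquad\int(W_{ab}-2f_{ab})_+\lesssim1/d.
\end{equation}

Divide the second sample into $3\lceil\log^2k\rceil$ blocks of equal size $N$, discarding the remainder, so that $1/N\lesssim1/n$. Let $K_2=\lceil k^{5/4}\rceil$. Choose an orthonormal basis $(e_j)$ of $\V_{K_2}$ in $L_2(dz/W_{ab})$, with each $e_j$ supported on one cell. Put $H_{ab}=\sum_je_j^2/W_{ab}$, so that $\int H_{ab}\le Ck^{5/2}$. Define
\[
E_{ab}=\Big\{x:\ \hat f_a(x)\ge\theta,\quad U_a(x)\le\hat f_a(x)/2,\quad\int H_{ab}(x,y)\,dy\le kN\hat f_a(x)\Big\}.
\]
By \eqref{taylor} and \eqref{K1}, the first two conditions imply $\hat f_a/3\le f_a\le3\hat f_a/2$ for large $k$. We also have
\begin{equation}\label{E}
\int_{E_{ab}}\frac{(\hat f_a-f_a)^2}{\hat f_a}\lesssim\varepsilon k^{-\gamma},\qquad\PROB\{X_a\notin E_{ab}\}\lesssim\theta.
\end{equation}
The first bound follows from $|\hat f_a-f_a|\le U_a+CK_1^{-\beta}$, \eqref{K1} and \eqref{env}. For the second, suppose that one of the first two conditions fails. Then either $f_a\le2\theta$, or $U_a>(\hat f_a+\theta)/4$ and $f_a\le5U_a$, in which case \eqref{env} applies. The points where only the third condition fails have probability at most $Ck^{5/2}/(kN)\lesssim\theta$.

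\emph{Projection estimates.} From one block, with empirical measure $\mu_N$ for $(X_a,X_b)$, form
\[
\tilde f_{ab}=\sum_je_j\int\frac{e_j}{W_{ab}}\,d\mu_N.
\]
In $L_2(dz/W_{ab})$, its mean is the projection of $f_{ab}$ onto $\V_{K_2}$. The squared bias is therefore at most
\begin{equation}\label{bias}
CdK_2^{-2\beta}\le Cr\delta k^{-\beta/2}\le C\varepsilon k^{-\gamma}.
\end{equation}
Since $f_{ab}\le W_{ab}$, the variance of $\tilde f_{ab}$ in any unit direction is at most $1/N$, and its total variance is at most $Ck^{5/2}/N$.

We also need a bound for fixed $x$. Let $v\in\V_{K_2}$ approximate $f_{ab}$ as in \eqref{taylor}. Each coefficient of $\tilde f_{ab}-v$ has second moment at most $1/N+CdK_2^{-2\beta-2}\le C/N$. Only boundedly many $e_j$ are nonzero at a given point, so $\EXP(\tilde f_{ab}-v)^2/W_{ab}\le CH_{ab}/N$ pointwise. Also $v^2/W_{ab}\le2f_{ab}+C\theta$, by \eqref{W} and \eqref{bias}. Thus
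\begin{equation}\label{slice}
\EXP\int\frac{\tilde f_{ab}(x,y)^2}{W_{ab}(x,y)}\,dy\le Ck\hat f_a(x),\qquad x\in E_{ab}.
\end{equation}

\emph{The test.} Fix an ordered triple $(a,b,m)$ of distinct vertices. For functions of $(x_a,x_m,y)$, where $y$ stands for $x_b$, put
\[
\omega=\frac{\IND_{E_{ab}}(x_a)\,\IND_{E_{mb}}(x_m)}{W_{ab}/\hat f_a+W_{mb}/\hat f_m},\qquad
\langle u,v\rangle=\int uv\,\omega f_{am},\qquad|u|_\omega^2=\langle u,u\rangle.
\]
Ratios with denominator $\hat f_a$ or $\hat f_m$ are used only where both indicators equal one. Let $P=f_{b|a}$, $Q=f_{b|m}$, $F=f_{b|am}$ and $\sigma=|P-Q|_\omega$. Only two cases matter. If $m$ lies between $a$ and $b$ in $T^*$, then $F=Q$. If $a$ lies between $m$ and $b$, then $F=P$. In both cases $\omega F\le3$.

Let $\tilde P=\tilde f_{ab}/\hat f_a$ and $\tilde Q=\tilde f_{mb}/\hat f_m$. Compute $\psi=\tilde P-\tilde Q$ from one block and $\chi=(\tilde P+\tilde Q)/2$ from a second block. Let $Z$ be the average over a third block of
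\begin{equation}\label{stat}
(\omega\psi)(X_a,X_m,X_b)-\int(\omega\psi\chi)(X_a,X_m,y)\,dy.
\end{equation}
Then $\EXP\{Z\mid\psi,\chi\}=\langle\psi,F-\chi\rangle$. We compare $Z$ with
\[
z=\langle P-Q,\,F-(P+Q)/2\rangle,
\]
which equals $\sigma^2/2$ if $F=P$ and $-\sigma^2/2$ if $F=Q$.

From $\omega\le\IND_{E_{ab}}\hat f_a/W_{ab}$ and $f_{ab}\le W_{ab}$ we obtain, for any function $u(x_a,y)$,
\[
|u/\hat f_a|_\omega^2\le\frac32\int\frac{u^2}{W_{ab}},\qquad
|P-f_{ab}/\hat f_a|_\omega^2\le\int_{E_{ab}}\frac{(\hat f_a-f_a)^2}{\hat f_a}.
\]
The same holds with $m$ and $Q$ in place of $a$ and $P$. By \eqref{E} and \eqref{bias}, the biases of $\tilde P$ and $\tilde Q$ in $|\cdot|_\omega$ are at most some $\alpha$ with $\alpha^2\lesssim\varepsilon k^{-\gamma}$. Their variances are at most $C/N$ in any unit direction, and at most $Ck^{5/2}/N$ in total. Since $\psi$ and $\chi$ are independent,
\[
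|\EXP Z-z|\le C(\sigma\alpha+\alpha^2),\qquad
\EXP|\psi|_\omega^2\le C\Gamma,\qquad
\operatorname{Var}\langle\psi,F-\chi\rangle\le C\Gamma/N,
\]
where $\Gamma=\sigma^2+\alpha^2+k^{5/2}/N$.

The first term of \eqref{stat} has second moment at most $3\EXP|\psi|_\omega^2$, because $\omega F\le3$. The square of the second term is at most $\int\omega\psi^2dy\int\omega\chi^2dy$. By \eqref{slice}, $\EXP\int\omega\chi^2dy\le Ck$ for every $(x_a,x_m)$, so the second term has second moment at most $Ck\Gamma$. Altogether,
\[
\EXP(Z-z)^2\le C\big(\sigma^2\alpha^2+\alpha^4+k\Gamma/N\big).
\]
By \eqref{par}, $k/N\lesssim\varepsilon k^{2\gamma-1}$ and $k^{7/2}/N^2\lesssim\varepsilon^2k^{4\gamma-1/2}$. Since $\gamma<1/10$, the right side is at most $(\sigma^2+\varepsilon)^2/64$ for $k\ge k_0$. By Chebyshev's inequality, $|Z-z|\le(\sigma^2+\varepsilon)/4$ with probability at least $3/4$. On this event $Z\le\varepsilon$ if $F=Q$, and $Z>\varepsilon$ if $F=P$ and $\sigma^2>5\varepsilon$.

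Repeat this on $\lceil\log^2k\rceil$ disjoint triples of blocks, and \emph{reject} $(a,b,m)$ if $Z>\varepsilon$ in a majority of them. Put $\{a,b\}$ in $G_m$ if $(a,b,m)$ or $(b,a,m)$ is rejected. By Hoeffding's inequality and a union bound, except with probability $e^{-c\log^2k}$, no triple with $F=Q$ is rejected and every triple with $F=P$ and $\sigma^2>5\varepsilon$ is rejected. The first statement gives (G1).

\emph{Property (G2).} Let $\{a,b\}$ be an edge of $T^*-m$ missing from $G_m$, with $a$ the end closer to $m$. Then $F=P$, $\sigma^2\le5\varepsilon$, and
\[
\Delta(a,b\mid m)=\int\frac{(P-Q)^2}{|P-Q|+r(P+Q)}\,f_{am}.
\]
By \eqref{E}, the region $\{\omega=0\}$ contributes $\lesssim\theta$. On the rest, \eqref{W} gives $1/\omega\le3(P+Q)+R$, where
\[
R=\frac{(W_{ab}-2f_{ab})_+}{\hat f_a}+\frac{(W_{mb}-2f_{mb})_+}{\hat f_m},\qquad\int_{\{\omega>0\}}Rf_{am}\lesssim\frac1d.
\]
Let $t=rk^{-\gamma}$. The fraction in the integral for $\Delta$ is at most $tR$ where $|P-Q|\le tR$, and at most $3\omega(P-Q)^2/t$ elsewhere. Hence
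\[
\Delta(a,b\mid m)\lesssim\theta+t/d+\varepsilon/t=3\theta.\qedhere
\]
\end{proof}

Let $T_n$ be the output of the splitting algorithm on these graphs. If the algorithm fails, or if the construction is not defined, let $T_n$ be a fixed tree. Since $d\le k^\beta$, on the event of Proposition \ref{P4} we have $D(f,f_{T_n})\lesssim d\theta=rk^{-\gamma}$. Proposition \ref{P1}(ii) then gives $\|f-f_{T_n}\|\lesssim rk^{-\gamma/2}$. As $r\ge k^{-\beta}$, both the exceptional event and the case $k<k_0$ are absorbed in the bound
\[
\EXP\|f-f_{T_n}\|\le Crk^{-\gamma/3}.
\]
Finally, apply this with $\lfloor n/2\rfloor$ in place of $n$. If $r_{n,d}\le1/2$, then $n\ge2$ and $r_{\lfloor n/2\rfloor,d}\le\sqrt3\,r_{n,d}\le1$. This proves \eqref{sel}. The second claim follows from Theorem \ref{T1}, and is trivial for $r_{n,d}>1/2$. \qed

\section{Proof of Theorem \ref{T3}}

We use Assouad's method, placing the perturbations where the bivariate density equals $1/d$. Fix $C^\infty$ densities $\varphi$ and $\chi$ with compact supports in $(0,1/4)$ and $(1/4,1)$, respectively, such that $\chi=1$ on $[1/2,3/4]$. The density
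\[
g_0(x,y)=\big((1-1/d)\varphi(x)+\chi(x)/d\big)\chi(y)
\]
equals $1/d$ on $B=[1/2,3/4]^2$. Fix a nonzero $C^\infty$ function $b$ with compact support in $(0,1)$, $|b|\le1$ and $\int b=0$. With $k=\lceil(nd)^{1/(2\beta+2)}\rceil$, divide $B$ into $k^2$ equal squares $I$. Let $h_I$ be the function $b(x)b(y)$ with its arguments rescaled to $I$. Put $a=\frac12\min\{k^{-\beta},1/d\}$ and $J=\lfloor d/2\rfloor$. For signs $\sigma=(\sigma_{j,I})$, define
\[
f^\sigma(\bx)=\prod_{j=1}^Jg_j^\sigma(x_{2j-1},x_{2j}),\qquad g_j^\sigma=g_0+a\sum_I\sigma_{j,I}h_I,
\]
with an extra factor $\chi(x_d)$ if $d$ is odd. These are tree densities for the path. Their univariate marginals do not depend on $\sigma$, and $ak^\beta\le1$, so they lie in $\F_d$ for $L\ge L_0(\beta)$.

Each pair falls in $B$ with probability $1/(16d)$, and $g_j^\sigma=g_0$ off $B$. Integrating over the disjoint events that the $j$th pair alone falls in $B$, we get
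\begin{equation}\label{sep}
\|f^\sigma-f^{\sigma'}\|\ge\Big(1-\frac1{16d}\Big)^{J-1}\sum_j\|g_j^\sigma-g_j^{\sigma'}\|\ge\frac{ca}{k^2}\,\#\{(j,I):\sigma_{j,I}\ne\sigma'_{j,I}\}.
\end{equation}
If $\sigma$ and $\sigma'$ differ in one sign, the $\chi^2$ divergence between $f^\sigma$ and $f^{\sigma'}$ is at most $a^2d/k^2\le1/(4n)$. By Pinsker's inequality, the two laws of the sample are then within total variation distance $1/2$.

Let $\sigma$ be uniformly distributed, and let $f^{\hat\sigma}$ be a member of the family closest to $f_n$. Each sign of $\hat\sigma$ is wrong with probability at least $1/4$, and $\|f_n-f^\sigma\|\ge\|f^{\hat\sigma}-f^\sigma\|/2$. By \eqref{sep}, the average risk is at least $caJ\ge c\min\{1,r_{n,d}\}$. \qed

\section{Proof of Theorem \ref{T4}}

Take $r=0$. Let $g=f_{T^*}$ attain $\eta=\min_{T'}\|f-f_{T'}\|$. We have $\|f_{am}(f_{b|m}-g_{b|m})\|\le2\eta$, so the values of $\Delta(a,b\mid m)$ for $f$ and for $g$ differ by at most $4\eta$.

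For $t\ge0$, put $\{a,b\}$ in $G_m$ when the given approximation of $\Delta(a,b\mid m)$ exceeds $t$. Only $O(d^3)$ families of graphs arise. Run the splitting algorithm on each, and let $T$ be its output for the smallest $t$ at which it does not fail. At $t=4\eta+\xi$, property (G1) holds, so the selected $t$ is at most this value. Hence (G2) holds for $g$ with $\theta=8\eta+2\xi$. Proposition \ref{P3} gives $\|g-g_T\|\le Cd\log^2d\,(\eta+\xi)$, and Proposition \ref{P1}(iii) and (iv) give $\|g_T-f_T\|\le Cd\eta$. The first claim follows.

For the second claim we may assume $d\ge6$. Let $B\subset[0,1]^2$ be the union of the $d^2$ diagonal squares of side $d^{-2}$, and let $h$ be the uniform density on $B$. Its marginals are uniform. Write $h_j=h(x_{2j-1},x_{2j})$ for $j\le J=\lfloor d/2\rfloor$, and consider the densities
\[
p=\prod_{j\le J}\Big(1-\frac1d+\frac{h_j}d\Big),\qquad q=1-\frac1d+\frac1d\prod_{j\le J}h_j
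\]
on $[0,1]^d$. They have the same trivariate marginals, so the rule returns the same tree $T$ for both. Since $p$ is a tree density, a finite approximation ratio forces $q_T=p_T=p$. The event that some pair falls in $B$ has probability at least $1-(1-1/d)^J\ge1/3$ under $p$, and at most $1/d+J/d^2\le1/4$ under $q$. Thus $\|q-q_T\|\ge1/6$. On the other hand, if $T'$ contains none of the edges $\{2j-1,2j\}$, then $q_{T'}$ is uniform and $\|q-q_{T'}\|\le2/d$. The ratio is therefore at least $d/12$. \qed

\end{document}
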